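\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Condition}{Condition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}
\title{The transform formula for affine Volterra processes with jumps\\ on general state spaces}
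\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In its general form, the exponential--affine formula for affine Volterra processes with jumps rests on two hypotheses: a Riccati--Volterra equation has a global solution, and a complex local martingale is a true martingale. We study both in arbitrary dimension, for an arbitrary state space and an arbitrary square--integrable kernel. The second hypothesis turns out to be equivalent to the integrability of the random variable under the expectation. The first holds for as long as the associated real equation is solvable, under two conditions on the admissible input curves, neither of which can be dropped. We also prove that uniqueness in law holds for every affine stochastic Volterra equation in this class, with no further assumption.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Affine processes owe their tractability to one identity: their Fourier--Laplace transform is the exponential of an affine function of the state, with coefficients that solve a Riccati equation \cite{DFS}. It\^o's formula delivers this identity only up to two verifications. The Riccati equation must not explode, and a certain local martingale must be a true martingale. For Markov processes and complex arguments, Spreij and Veerman \cite{SV} settled both points on closed convex state spaces, assuming well--posedness and jumps with exponential moments of all orders. Without these moments they obtained a variant of the formula for bounded exponentials. Keller-Ressel and Mayerhofer \cite{KM} treated general jumps on $\R_+^k\times\R^l$ and, with a restriction on the diffusion, on the cone of positive semidefinite matrices.

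Affine Volterra processes were introduced in \cite{ALP}, and jumps were added in \cite{CT,AJ,BLP}. They solve
\begin{equation}\label{SVE}
X_t=g(t)+\int_0^tK(t-s)\,\dd Z_s,\qquad \P\otimes\dd t\text{--a.e.},
\end{equation}
where $X$ takes values in $E\subset\R^m$, $K$ is a square--integrable $m\times d$ kernel, and the characteristics of the semimartingale $Z$ are affine in $X$. Let $R$ denote the linear part of the L\'evy--Khintchine exponent of $Z$, see \eqref{R}. Given bounded \emph{data} $\theta=(f,h)$ with values in $\C^m\times\C^d$, consider
\begin{equation}\label{Xi}
\Xi_T(\theta)=\int_0^Tf(T-t)^\top X_t\,\dd t+\int_0^Th(T-t)^\top\dd Z_t
\end{equation}
and the Riccati--Volterra equation
\begin{equation}\label{RV}
\psi=h+K^\top\ast\big(f+R(\psi)\big).
\end{equation}
The main theorem of Bondi, Livieri and Pulido \cite[Theorem 5]{BLP}, stated for $h=0$, is conditional. \emph{If} \eqref{RV} has a global solution, an explicit process $\exp(V^T)$, given in \eqref{V2} below, is a local martingale. \emph{If} moreover it is a true martingale, then
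\begin{equation}\label{FL}
\E\big[\exp\Xi_T(\theta)\,\big|\,\cF_t\big]=\exp V^T_t,\qquad t\in[0,T].
\end{equation}
These authors verify the two hypotheses for a one--dimensional square--root process with positive jumps, when $\Re f\le0$ and $K$ has a monotone resolvent of the first kind \cite[Theorems 10 and 11]{BLP}. To our knowledge, the rest of the literature has the same shape. General statements keep the two hypotheses \cite{AKO,GKOS}. Unconditional ones use the positivity structure of a particular model: the rough Hawkes Heston model \cite{BPS}, processes in the orthant \cite{AAS,DG}, Volterra--Wishart processes \cite{GO}, or pure--jump fields \cite{KK}. Uniqueness in law is then deduced from the formula, case by case.

This paper deals with both hypotheses without any sign, monotonicity or resolvent assumption on $K$, and without any geometric assumption on $E$. Section \ref{sec:prelim} describes the setting and proves a change of measure lemma.

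Section \ref{sec:FLT} contains two results which hold for every equation of the form \eqref{SVE}. Theorem \ref{t:mart} states that $\exp(V^T)$ is a true martingale \emph{if and only if} $\exp\Xi_T(\theta)$ is integrable. Thus \eqref{FL} is valid whenever its two sides are defined. Theorem \ref{t:uniq} states that \eqref{SVE} has at most one weak solution in law. It applies even when \eqref{RV} has no global solution.

Section \ref{sec:global} contains our main result, Theorem \ref{t:global}: the complex equation \eqref{RV} is solvable for as long as the equation with data $\Re\theta$ is. In particular, for imaginary data it never explodes, and \eqref{FL} holds. We only require that solutions to \eqref{SVE} exist for sufficiently many input curves $g$ (Condition \ref{c1}). Following an idea of \cite{SV}, we continue $\psi$ analytically in a parameter and study the zeros of the transform. In \cite{SV} these zeros are handled by varying the initial state in a convex set. Here the conditional transform is a martingale with values in a Hardy space, and we show that its Brownian integrand vanishes wherever it does. This yields an a priori bound on $\psi$ that involves neither convexity nor a comparison principle.

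Section \ref{sec:ex} applies Theorem \ref{t:global} to continuous equations, to the model of \cite{BLP}, and to Markov processes on convex sets. It also shows that neither half of Condition \ref{c1} can be omitted. We do not address the existence of solutions to \eqref{SVE}, nor the merely integrable kernels of \cite{AJ}. \ref{ap:A} contains a lemma on martingales and \ref{ap:B} some facts on deterministic Volterra equations.
\\[2ex]
\noindent\textbf{Notation:} We write $u^\top$ for the transpose and $u^*$ for the conjugate transpose. A bar over a function marks a real counterpart, never a conjugate. The supremum norm on $[0,T]$ is $\|\cdot\|_\infty$, the open unit disc is $\D$, and $(k\ast u)(t)=\int_0^tk(t-s)u(s)\,\dd s$. The constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}
Fix $T>0$, a kernel $K\in L^2([0,T];\R^{m\times d})$ and a Borel set $E\subset\R^m$. Let
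\[
b(x)=b_0+\sum_{k=1}^mx_kb_k,\qquad a(x)=A_0+\sum_{k=1}^mx_kA_k,\qquad \eta(x,\dd\xi)=\nu_0(\dd\xi)+\sum_{k=1}^mx_k\nu_k(\dd\xi),
\]
where $b_k\in\R^d$, the $d\times d$ matrices $A_k$ are symmetric, and the $\nu_k$ are signed measures on $\R^d\setminus\{0\}$. We put $\nu_*=\sum_{k=0}^m|\nu_k|$ and assume, as in \cite{BLP}, that $\int|\xi|^2\nu_*(\dd\xi)<\infty$. For $x\in E$, the matrix $a(x)$ is positive semidefinite and the measure $\eta(x,\cdot)$ is nonnegative.

A \emph{weak solution} with input $g\in L^1([0,T];\R^m)$ is a pair $(X,Z)$ satisfying \eqref{SVE} on a stochastic basis with the usual conditions. Here $X$ is predictable, has integrable paths, and lies in $E$ $\P\otimes\dd t$--a.e. The semimartingale $Z$ starts at $0$ and has differential characteristics $(b(X),a(X),\eta(X,\dd\xi))$ for the truncation function $\xi\mapsto\xi$. We denote by $M^c$ its continuous martingale part, by $\mu$ its jump measure, and by $\nu(\dd t,\dd\xi)=\eta(X_t,\dd\xi)\dd t$ the compensator of $\mu$. The set of inputs for which a weak solution exists is $\cG$, and $\overline\cG$ is its closure in $L^1$.

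The stochastic Fubini theorem gives, for bounded Borel $\chi$ and $s\le T$,
\begin{equation}\label{fub}
\int_0^s\chi(s-t)^\top\big(X_t-g(t)\big)\dd t=\int_0^s(K^\top\ast\chi)(s-t)^\top\dd Z_t,
\end{equation}
see \cite[proof of Theorem 5]{BLP}. It also shows that \eqref{SVE} is equivalent to $\int_0^\cdot X_t\,\dd t=\int_0^\cdot g(t)\,\dd t+K\ast Z$, see \cite[Lemma 3.2]{ACLP}. This last identity is pathwise, so it survives absolutely continuous changes of measure.

We need the following version of the moment bound in \cite[Lemma 1]{BLP}.

\begin{lemma}\label{l:mom}
Let $(X,Z)$ be a weak solution, let $\Q\ll\P$, and let $\tau\le T$ be a stopping time such that $\int_0^\tau|X_t|\dd t$ is bounded. Suppose that, under $\Q$, the stopped process $Z^\tau$ is the sum of a drift and a square--integrable martingale, and that the drift and the trace of the predictable bracket have densities bounded by $c(1+|X_t|)$. Then $\E^\Q\int_0^\tau|X_t|\dd t\le C$, where $C$ depends only on $c,K,g,T$.

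In particular $\E\int_0^T|X_t|\dd t<\infty$. If the limit $x=g(0+)$ exists, then $\E|X_t-x|\to0$ as $t\downarrow0$ outside a null set.
\end{lemma}
\begin{proof}
By the pathwise form of the equation, $X=g+K\ast\dd Z^\tau$ on $[0,\tau]$ under $\Q$. The function $u(t)=\E^\Q[|X_t|1_{\{t\le\tau\}}]$ is integrable, and It\^o's isometry gives, for a.e.\ $t$,
\begin{equation}\label{mom}
\E^\Q\big[|X_t-g(t)|1_{\{t\le\tau\}}\big]\le c\,\big(|K|\ast(1+u)\big)(t)+\big(c\,|K|^2\ast(1+u)\big)(t)^{1/2}.
\end{equation}
Set $k=c(|K|+|K|^2)$ and $y=|g|+1+k\ast1$. Then $u\le y+k\ast u$, and iteration yields $u\le y+\sum_{n\ge1}k^{\ast n}\ast y$. The series $\sum_nk^{\ast n}$ converges in $L^1$, because $\int_0^Te^{-\lambda t}k(t)\dd t<1$ for large $\lambda$. This proves the first claim.

Now take $\Q=\P$ and let $\tau\uparrow T$. If $g$ is bounded near $0$, then so are $y$ and $u$, and the right side of \eqref{mom} tends to $0$ with $t$.
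\end{proof}

For $\rho\in[1,\infty]$, $u\in\C^d$ and $k=0,\dots,m$ we set, when the integral converges,
\begin{equation}\label{R}
R^\rho_k(u)=u^\top b_k+\frac12u^\top A_ku+\int\Big(e^{u^\top\xi}1_{\{|\xi|\le\rho\}}-1-u^\top\xi\Big)\nu_k(\dd\xi).
\end{equation}
We write $R^\rho=(R_1^\rho,\dots,R_m^\rho)^\top$ and $\cR^\rho(x,u)=R_0^\rho(u)+x^\top R^\rho(u)$, and we omit the superscript when $\rho=\infty$. A function $\beta\colon[0,T]\to\C^d$ is called \emph{tempered} if it is bounded, Borel, and
\[
\sup_{t\le T}\int|\xi|^2e^{\Re\beta(t)^\top\xi}\,\nu_*(\dd\xi)<\infty.
\]
Since $|e^z-1-z|\le|z|^2(1+e^{\Re z})$, the functions $R_k(\beta(\cdot))$ are then well defined and bounded. A bounded Borel $\beta$ is tempered if the jumps are bounded. The same is true if $\nu_*$ is carried by $\R^d_+$ and $\Re\beta\le0$ componentwise, which is the sign imposed in \cite[Hypothesis 1]{BLP}.

\begin{lemma}\label{l:ess}
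Let $(X,Z)$ be a weak solution, let $\rho\in[1,\infty]$, and let $\beta\colon[0,T]\to\R^d$ be bounded and Borel, and tempered if $\rho=\infty$. Put $\sigma_\rho=\inf\{t:|\Delta Z_t|>\rho\}$, with $\inf\emptyset=\infty$. Then
\[
D_t=1_{\{t<\sigma_\rho\}}\exp\Big(\int_0^t\beta(s)^\top\dd Z_s-\int_0^t\cR^\rho(X_s,\beta(s))\,\dd s\Big),\qquad t\in[0,T],
\]
is a martingale.
\end{lemma}
\begin{proof}
Let $y(t,\xi)=e^{\beta(t)^\top\xi}1_{\{|\xi|\le\rho\}}$. We have
\begin{equation}\label{ybound}
|y-1-\beta^\top\xi|+|\xi||y-1|+|\xi|^2y\le C|\xi|^2(1+y),
\end{equation}
and the $\nu_*$--integral of the right side is bounded in $t$. By It\^o's formula, $D$ is the stochastic exponential of $\int\beta^\top\dd M^c+\iint(y-1)\,\dd(\mu-\nu)$, hence a nonnegative local martingale. Choose localizing times $\tau_n\le T$ such that $\int_0^{\tau_n}|X_t|\dd t\le n$ and, a.s., $\tau_n=T$ for large $n$.

By Girsanov's theorem \cite[Theorem III.3.24]{JS}, under $\Q_n=D_{\tau_n}\cdot\P$ the differential characteristics of $Z$ up to $\tau_n$ are
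\begin{equation}\label{gir}
b(X)+a(X)\beta+\int\xi(y-1)\,\eta(X,\dd\xi),\qquad a(X),\qquad y\,\eta(X,\dd\xi).
\end{equation}
By \eqref{ybound}, Lemma \ref{l:mom} applies with a constant $c$ independent of $n$. Hence $\sup_n\E^{\Q_n}\int_0^{\tau_n}|X_t|\dd t<\infty$. Since $D_{\tau_n}>0$ $\Q_n$--a.s., the definition of $D$ and It\^o's isometry give
\[
\E\big[D_{\tau_n}|\log D_{\tau_n}|\big]=\E^{\Q_n}|\log D_{\tau_n}|\le C\Big(1+\E^{\Q_n}\int_0^{\tau_n}|X_t|\dd t\Big)\le C.
\]
So $(D_{\tau_n})_n$ is uniformly integrable, and $\E[D_T]=1$.
\end{proof}

\begin{rem}
This is a linear growth argument of Bene\v s type, see \cite{KL}. It is known for classical affine processes \cite{KMK} and for square--root Volterra processes, see \cite[Lemma 7.3]{ALP} and \cite[Lemma 6.1]{AJ}. We included the proof because we need it in general and with the killing at $\sigma_\rho$.
\end{rem}

\section{The conditional Fourier--Laplace transform and uniqueness in law}\label{sec:FLT}
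From now on, \emph{data} are pairs $\theta=(f,h)$ of bounded Borel functions on $[0,T]$, and a \emph{solution} of \eqref{RV} is a tempered function satisfying \eqref{RV} at every $t\in[0,T]$. By Lemma \ref{l:det} there is at most one solution. In particular it is real if $\theta$ is real.

Given a solution $\psi$, put $F=f+R(\psi)$ and $\phi(t)=\int_0^tR_0(\psi(s))\dd s$. For a horizon $s\le T$ and $t\in[0,s]$ define
\begin{align}
v_s(g;\theta)&=\phi(s)+\int_0^sF(s-r)^\top g(r)\,\dd r,\label{v}\\
V^s_t&=v_s(g;\theta)+\int_0^t\psi(s-r)^\top\dd Z_r-\int_0^t\cR(X_r,\psi(s-r))\,\dd r.\label{V}
\end{align}
Formula \eqref{fub} with $\chi=F$ shows that $V^s_s=\Xi_s(\theta)$. More generally, the computation in \cite[Theorem 5]{BLP} gives
\begin{equation}\label{V2}
V^T_t=\phi(T-t)+\int_0^tf(T-r)^\top X_r\,\dd r+\int_0^th(T-r)^\top\dd Z_r+\int_t^TF(T-r)^\top g_t(r)\,\dd r,
\end{equation}
where $g_t(r)=g(r)+\int_0^tK(r-u)\dd Z_u$ is the adjusted forward process. Only \eqref{V} is used in the proofs. By It\^o's formula, $M=\exp(V^s)$ is a local martingale with
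\begin{equation}\label{dM}
\dd M_t=M_{t-}\Big(\psi(s-t)^\top\dd M^c_t+\int\big(e^{\psi(s-t)^\top\xi}-1\big)(\mu-\nu)(\dd t,\dd\xi)\Big).
\end{equation}
Finally, $v_s(\cdot\,;\theta)$ is continuous on $L^1$, and by \eqref{RV}
\begin{equation}\label{shift}
v_s(g+nK\xi;\theta)=v_s(g;\theta)+n\big(\psi(s)-h(s)\big)^\top\xi,\qquad \xi\in\R^d,\ n\in\mathbb N.
\end{equation}

\begin{theorem}\label{t:mart}
Let $(X,Z)$ be a weak solution of \eqref{SVE}, let $\psi$ solve \eqref{RV}, and let $s\le T$. Then
\begin{equation}\label{sub}
|\exp V^s_t|\le\E\big[|\exp\Xi_s(\theta)|\,\big|\,\cF_t\big],\qquad t\in[0,s].
\end{equation}
The process $\exp(V^s)$ is a martingale if and only if $\E|\exp\Xi_s(\theta)|<\infty$, and this is always the case for real $\theta$. In particular, \eqref{FL} holds whenever $\exp\Xi_T(\theta)$ is integrable.
\end{theorem}
\begin{proof}
Write $M=\exp(V^s)$ and $\psi(s-t)=\beta(t)+\ii\alpha(t)$ with $\alpha,\beta$ real. Let $D$ be the martingale of Lemma \ref{l:ess} on $[0,s]$ associated with $\beta$ and $\rho=\infty$. Taking real parts in \eqref{V} gives $|M_t|=|M_0|D_te^{\Gamma_t}$, where
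\[
\Gamma_t=\int_0^t\Big(\frac12\alpha(r)^\top a(X_r)\alpha(r)+\int e^{\beta(r)^\top\xi}\big(1-\cos(\alpha(r)^\top\xi)\big)\eta(X_r,\dd\xi)\Big)\dd r.
\]
Since $X\in E$ a.e., $\Gamma$ is nondecreasing. Therefore
\[
|M_t|=|M_0|\,e^{\Gamma_t}\,\E[D_s|\cF_t]\le|M_0|\,\E\big[e^{\Gamma_s}D_s\big|\cF_t\big]=\E\big[|M_s|\,\big|\,\cF_t\big],
\]
which is \eqref{sub}. If $M_s$ is integrable, the local martingale $M$ is dominated by a uniformly integrable martingale, so it is a martingale. The converse is trivial. For real $\theta$ we have $\Gamma=0$ and $M=M_0D$.
\end{proof}

We say that $\theta=(f,h)$ is \emph{dominated} by real data $\bar\theta=(\bar f,\bar h)$ if, for some $c\ge0$,
\begin{equation}\label{dom}
\Re h=\bar h\qquad\text{and}\qquad\big(\Re f(t)-\bar f(t)\big)^\top x\le c,\quad t\in[0,T],\ x\in E.
\end{equation}
Every $\theta$ is dominated by $\Re\theta$. If $E=\R^m_+$, $h=0$ and $\Re f\le0$, then $\theta$ is also dominated by $0$.

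\begin{corollary}\label{c:dom}
Let $\theta$ be dominated by $\bar\theta$, let $\psi,\bar\psi$ be solutions of \eqref{RV} for these data, and let $s\le T$.
\begin{enumerate}
\item[\rm(i)] For every weak solution, $\exp(V^s)$ is a martingale and $|\exp V^s_t|\le e^{cs}\exp\bar V^s_t$, where $\bar V^s$ is the process \eqref{V} for $\bar\theta$.
\item[\rm(ii)] If $\xi\in\R^d$ and $g$ satisfy $g+nK\xi\in\overline\cG$ for all $n\in\mathbb N$, then $\Re\psi(s)^\top\xi\le\bar\psi(s)^\top\xi$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\Re\Xi_s(\theta)\le cs+\Xi_s(\bar\theta)$, part (i) follows from Theorem \ref{t:mart}. At $t=0$ it gives $\Re v_s(\cdot\,;\theta)\le cs+v_s(\cdot\,;\bar\theta)$ on $\cG$, hence on $\overline\cG$. Evaluate this at $g+nK\xi$, use \eqref{shift}, and let $n\to\infty$.
\end{proof}

\begin{rem}
For $\bar\theta=\Re\theta$, part (i) is the estimate of \cite[Theorem 11]{BLP}, now with constant $1$ and in full generality. No expression of $V^s$ in terms of the past of $X$ is needed, and so no resolvent of the first kind.
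\end{rem}

The next result does not assume that \eqref{RV} is solvable.

\begin{theorem}\label{t:uniq}
For every input $g$, all weak solutions $(X,Z)$ of \eqref{SVE} have the same law on $L^1([0,T];\R^m)\times D([0,T];\R^d)$.
\end{theorem}
\begin{proof}
By the Cram\'er--Wold device, it suffices to determine the law of $\Xi=\Xi_T(\theta)$ for each real $\theta=(f,h)$. Let $\rho\in[1,\infty)$. We have $|R^\rho(0)|\le\nu_*(|\xi|>\rho)\le C\rho^{-2}$. Moreover,
\[
\nabla R^\rho_k(u)=b_k+A_ku+\int_{\{|\xi|\le\rho\}}\xi\big(e^{u^\top\xi}-1\big)\nu_k(\dd\xi)-\int_{\{|\xi|>\rho\}}\xi\,\nu_k(\dd\xi)
\]
is bounded on the ball $\{|u|\le1/\rho\}$, uniformly in $\rho$. Let $\pi$ be the projection of $\R^d$ onto this ball. By Lemma \ref{l:det}(a), for $\lambda\in\R$ the equation
\[
\psi=\lambda h+K^\top\ast\big(\lambda f+R^\rho(\pi\psi)\big)
\]
has a real solution with $\|\psi\|_\infty\le C_0(|\lambda|+\rho^{-2})$, where $C_0$ does not depend on $\lambda$ or $\rho$. If $\rho>2C_0$ and $|\lambda|<1/(2C_0\rho)$, then $\|\psi\|_\infty<1/\rho$, so that $\pi\psi=\psi$.

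For such $\rho$ and $\lambda$, define $v^\rho$ as in \eqref{v} with $s=T$, replacing $\theta$ by $\lambda\theta$ and each $R_k$ by $R_k^\rho$. This number depends only on the coefficients, $g$, $\theta$, $\lambda$ and $\rho$. By \eqref{fub}, the martingale of Lemma \ref{l:ess} with $\beta=\psi(T-\cdot)$ has terminal value $1_{\{\sigma_\rho>T\}}\exp(\lambda\Xi-v^\rho)$. Hence
\[
\E\big[e^{\lambda\Xi}1_{\{\sigma_\rho>T\}}\big]=e^{v^\rho},\qquad|\lambda|<1/(2C_0\rho).
\]
A finite measure on $\R$ is determined by its moment generating function when the latter is finite near $0$. So the measure $\P(\Xi\in\cdot\,,\sigma_\rho>T)$ is the same for all weak solutions. As $Z$ is c\`adl\`ag, $\P(\sigma_\rho>T)\to1$ when $\rho\to\infty$, and the proof is complete.
\end{proof}

\begin{rem}
Uniqueness through small exponential moments is familiar for polynomial diffusions \cite{FL}. Here such moments need not exist. They are restored by killing the process at its first large jump, at a rate $O(\rho^{-2})$ which is negligible on the scale $1/\rho$.
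\end{rem}

\section{Global solutions of the Riccati--Volterra equation}\label{sec:global}
The existence of one weak solution cannot, by itself, prevent $\psi$ from exploding (see Section \ref{sec:counter}). We therefore ask that $\cG$ be large enough.

\begin{Condition}\label{c1}\leavevmode
\begin{enumerate}
\item[\rm(i)] There are inputs $g^1,\dots,g^l\in\cG$, $l\ge0$, with limits $x^i=g^i(0+)$, such that $\bigcap_{i=1}^l\ker a(x^i)\subset\bigcap_{k=1}^m\ker A_k$.
\item[\rm(ii)] For every $\xi\in\supp\nu_*$ there is an input $g$ such that $g+nK\xi\in\overline\cG$ for $n=0,1,2,\dots$
\end{enumerate}
\end{Condition}

Part (i) is void if $A_1=\dots=A_m=0$. It holds if the initial values of the inputs in $\cG$ do not all lie in one affine hyperplane, because an affine map $x\mapsto a(x)u$ that vanishes at $m+1$ affinely independent points is zero. Part (ii) is void in the absence of jumps. Since $K\xi$ is the effect on the input of a jump $\xi$ at time $0$, it says that jumps can be repeated.

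\begin{theorem}\label{t:global}
Assume Condition \ref{c1}. Let $\theta$ be dominated by real data $\bar\theta$ for which \eqref{RV} has a solution $\bar\psi$ on $[0,T]$. Then \eqref{RV} with data $\theta$ has a unique solution $\psi$ on $[0,T]$, and
\begin{equation}\label{comp}
\Re\psi(t)^\top\xi\le\bar\psi(t)^\top\xi,\qquad t\in[0,T],\ \xi\in\supp\nu_*.
\end{equation}
For every weak solution of \eqref{SVE}, with any input, $\exp(V^T)$ is a martingale and \eqref{FL} holds.

In particular, these conclusions hold with $\bar\psi=0$ whenever $\Re h=0$ and $\Re f(t)^\top x$ is bounded above on $[0,T]\times E$.
\end{theorem}

In view of Corollary \ref{c:dom} and Lemma \ref{l:det}, only the existence of $\psi$ has to be proved. We begin with bounded jumps.

\subsection{Bounded jumps}
\begin{proposition}\label{p:bdd}
Theorem \ref{t:global} holds if $\nu_*$ is carried by the closed unit ball.
\end{proposition}

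We work under this assumption throughout the subsection. The function $R$ is then entire. By Lemma \ref{l:det}(d), the set $\cO$ of data for which \eqref{RV} has a solution on $[0,T]$ is open, and the solution depends holomorphically on the data.

Write $\theta-\bar\theta=q_1+\ii q_2$ with $q_1,q_2$ real. By \eqref{dom}, $\Xi_s(q_1)\le cT$. Put $\theta^0=\bar\theta$, and choose $\varepsilon>0$ so small that the four real data $\bar\theta\pm\varepsilon q_1\pm\varepsilon q_2$ belong to $\cO$. Call them $\theta^1,\dots,\theta^4$, and let $\psi^j$ be the solution for $\theta^j=(f^j,h^j)$, $j=0,\dots,4$. Let $\kappa$ be a conformal map from $\D$ onto the rectangle $\{-\varepsilon<\Re z<2,\ |\Im z|<\varepsilon\}$ with $\kappa(0)=0$, and set
\[
\theta_w=(f_w,h_w)=\bar\theta+\kappa(w)(\theta-\bar\theta),\qquad w\in\D.
\]
As $\Xi_s$ is linear in the data, $\Re\Xi_s(\theta_w)\le2cT+\Xi_s(\bar\theta)+\varepsilon|\Xi_s(q_1)|+\varepsilon|\Xi_s(q_2)|$. Thus, for every weak solution and every $s\le T$,
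\begin{equation}\label{corner}
\sup_{w\in\D}|\exp\Xi_s(\theta_w)|\le e^{2cT}\sum_{j=1}^4\exp\Xi_s(\theta^j).
\end{equation}
The right side is integrable by Theorem \ref{t:mart}.

Let $r\in(0,1]$ be the largest radius such that $\theta_w\in\cO$ for all $|w|<r$, and denote the corresponding solutions by $\psi_w$. Since $\theta=\theta_w$ for $w=\kappa^{-1}(1)$, it suffices to prove that $r=1$. \emph{We assume that $r<1$}, and we bound $\psi_w$ uniformly in $|w|<r$. The first lemma controls the jump part of $R$.

\begin{lemma}\label{l:jump}
There is a constant $C$ such that, for $s\le T$ and $|w|<r$,
\[
\int\big|e^{\psi_w(s)^\top\xi}-1-\psi_w(s)^\top\xi\big|\,\nu_*(\dd\xi)\le C\big(1+|\psi_w(s)|\big).
\]
\end{lemma}
\begin{proof}
Fix $s$. For $g\in\cG$, the function $\Lambda_g(w)=\E[\exp\Xi_s(\theta_w)]$ is holomorphic on $\D$ by \eqref{corner}. By Theorem \ref{t:mart},
\begin{equation}\label{Lam}
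\Lambda_g(w)=\exp v_s(g;\theta_w)\ \text{ for }|w|<r,\qquad\sup_\D|\Lambda_g|\le e^{2cT}\sum_{j=1}^4\exp v_s(g;\theta^j).
\end{equation}
By Montel's theorem, a holomorphic $\Lambda_g$ satisfying \eqref{Lam} also exists for every $g\in\overline\cG$.

Let $\xi\in\supp\nu_*$, take $g$ as in Condition \ref{c1}(ii), and consider the meromorphic function $J=\Lambda_{g+K\xi}/\Lambda_g$. By \eqref{shift},
\[
J(w)=\exp\big((\psi_w(s)-h_w(s))^\top\xi\big),\qquad|w|<r,
\]
and, by the identity theorem, $\Lambda_gJ^n=\Lambda_{g+nK\xi}$ on $\D$. Put $C_1=1+\max_{0\le j\le4}\|\psi^j-h^j\|_\infty$. Then \eqref{Lam} and \eqref{shift} give $|\Lambda_g||J|^n\le Ce^{nC_1|\xi|}$, with $C$ independent of $n$. Letting $n\to\infty$, we find that $J$ has no poles and
\begin{equation}\label{J}
\sup_\D|J|\le e^{C_1|\xi|}.
\end{equation}
We also have $J(0)\ge e^{-C_1|\xi|}$.

Fix $r'\in(r,1)$ and let $\varepsilon_1=\log(1/r')/(2C_1)$. If $J(w_0)=0$, the Schwarz lemma gives $J(0)\le|w_0|e^{C_1|\xi|}$. Hence, for $|\xi|<\varepsilon_1$, the function $J$ has no zeros in $\{|w|\le r'\}$. On that disc it has a logarithm which extends $(\psi_w(s)-h_w(s))^\top\xi$. This logarithm has real part at most $C_1|\xi|$, and modulus at most $C_1|\xi|$ at $0$. The Borel--Carath\'eodory inequality and the boundedness of $h_w$ yield
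\[
|\psi_w(s)^\top\xi|\le C|\xi|,\qquad|w|<r,\ |\xi|<\varepsilon_1,
\]
with $C$ independent of $s$ and $\xi$. So the integrand in the statement is at most $C|\xi|^2$ for $|\xi|<\varepsilon_1$. On the set $\{\varepsilon_1\le|\xi|\le1\}$, which has finite measure, it is at most $C+|\psi_w(s)|$ by \eqref{J}.
\end{proof}

The second lemma controls the diffusion part. Let $P$ be the orthogonal projection onto $(\bigcap_{k=1}^m\ker A_k)^\perp$, so that $A_k=PA_kP$ for $k\ge1$.

\begin{lemma}\label{l:diff}
There is $\gamma\in L^1([0,T])$ such that $\sup_{|w|<r}|P\psi_w(t)|^2\le\gamma(t)$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
In Steps 1--3 we fix a weak solution $(X,Z)$ and a horizon $s\in(0,T]$. After a standard extension of the stochastic basis, $M^c=\int\sigma(X)\dd W$, where $\sigma=a^{1/2}$ and $W$ is a $d$--dimensional Brownian motion.

\emph{Step 1: a martingale with values in a Hardy space.} Let $M^j$ be the positive martingale $\exp(V^s)$ for the data $\theta^j$, $j=0,\dots,4$. Let $\tau$ be the first time at which $M^0\le1/n$ or $\max_{1\le j\le 4}M^j\ge n$, with $\tau=s$ if there is no such time. We choose $n>\max_jM^j_0$ so large that $\P(\tau=s)\ge3/4$. Since $|\Delta Z|\le1$, we have $M^j_{t\wedge\tau}\le ne^{\|\psi^j\|_\infty}$ for $j=1,\dots,4$.

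Let $\cH$ be the Hardy space $H^2(\D)$, with norm $\|\sum_p c_pw^p\|^2=\sum_p|c_p|^2$. By \eqref{corner}, $w\mapsto\exp\Xi_s(\theta_w)$ is an integrable random element of $\cH$. Let $Y_t$ be its conditional expectation given $\cF_{t\wedge\tau}$. By \eqref{corner} and Theorem \ref{t:mart}, there is a deterministic $C_2$ such that, for each $t$, a.s.,
\begin{equation}\label{Y}
\sup_\D|Y_t|\le C_2,\qquad Y_t(0)=M^0_t>1/n\ \text{ on }\{t<\tau\}.
\end{equation}
Moreover, for $|w|<r$, the process $Y(w)$ is the martingale $\exp(V^s)$ for the data $\theta_w$, stopped at $\tau$.

The random variables which are the sum of a constant and of square--integrable stochastic integrals against $W$ and $\mu-\nu$ form a closed subspace of $L^2(\P)$. By \eqref{dM} it contains $Y_s(w)$ for $|w|<r$. By Cauchy's formula it then contains all Taylor coefficients of $Y_s$ at $0$. Summing their representations, which is legitimate because $\E\|Y_s\|^2<\infty$, we obtain
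\begin{equation}\label{rep}
Y_t=Y_0+\sum_{k=1}^d\int_0^tH^k_u\,\dd W^k_u+\int_0^t\!\!\int U_u(\xi)\,(\mu-\nu)(\dd u,\dd\xi).
\end{equation}
Here $H=(H^1,\dots,H^d)$ and $U$ are predictable with values in $\cH^d$ and $\cH$, and
\begin{equation}\label{sq}
\E\int_0^s\|H_u\|^2\dd u+\E\int_0^s\!\!\int\|U_u(\xi)\|^2\nu(\dd u,\dd\xi)<\infty.
\end{equation}
Compare \eqref{rep} with \eqref{dM}, first for countably many $w$ and then by continuity. We find that, for a.e.\ $t$, a.s.\ on $\{t<\tau\}$,
\begin{equation}\label{H}
H_t(w)=Y_t(w)\,\sigma(X_t)\,\psi_w(s-t)\qquad\text{for all }|w|<r.
\end{equation}

\emph{Step 2: the quotient $H_t/Y_t$ has no poles.} Fix a time $t$ for which \eqref{H} and the conclusion of Lemma \ref{l:atom} hold. Consider the vectors $u\in\C^d$ for which $w\mapsto u^\top\psi_w(s-t)$ extends meromorphically from $\{|w|<r\}$ to $\D$. They form a linear space. Choosing a basis, we see that the poles of all these extensions lie in a countable \emph{deterministic} set $\Pi\subset\D$. By \eqref{H}, a.s.\ on $\{t<\tau\}$, the rows of $\sigma(X_t)$ belong to this space. Thus all poles of $H_t/Y_t$ lie in $\Pi$.

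Now apply Lemma \ref{l:atom} to the countably many functionals $y\mapsto y^{(p)}(\zeta)$, with $\zeta\in\Pi$ and $p\ge0$. Almost surely, $Y_t^{(p)}(\zeta)=0$ implies $H_t^{(p)}(\zeta)=0$. So at each point of $\Pi$ every component of $H_t$ vanishes at least to the same order as $Y_t$. Hence $H_t/Y_t$ is holomorphic on $\D$, a.s.\ on $\{t<\tau\}$.

\emph{Step 3: a bound on the quotient.} On this event, let $B$ be the Blaschke product formed with the zeros of $Y_t$. Division by a Blaschke product made of zeros of a function preserves its $H^2$ and $H^\infty$ norms (F.~Riesz, see \cite[Theorem 17.9]{Ru}). By Step 2, it follows that $\|H_t/B\|=\|H_t\|$. By \eqref{Y}, the zero--free function $Y_t/B$ is bounded by $C_2$ and has modulus at least $1/n$ at $0$. Harnack's inequality for the nonnegative harmonic function $\log(C_2/|Y_t/B|)$ gives
\[
|Y_t/B|\ge C_2\,(nC_2)^{-(1+r)/(1-r)}\qquad\text{on }\{|w|\le r\}.
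\]
Point evaluations on this disc are uniformly bounded on $\cH$. Therefore \eqref{H} gives a deterministic $C$ such that, for a.e.\ $t$, a.s.\ on $\{t<\tau\}$,
\begin{equation}\label{key}
\sup_{|w|<r}\psi_w(s-t)^*a(X_t)\psi_w(s-t)\le C\|H_t\|^2.
\end{equation}

\emph{Step 4: conclusion.} We may assume $P\neq0$, so that $l\ge1$ in Condition \ref{c1}(i). Fix a weak solution $(X^i,Z^i)$ for each input $g^i$. By Lemma \ref{l:mom}, $x^i$ lies in the closure of $E$, so $a(x^i)$ is positive semidefinite. By Condition \ref{c1}(i) there are $c_3,C_3>0$ such that, for $u\in\C^d$ and $x,y\in\R^m$,
\[
\sum_{i=1}^lu^*a(x^i)u\ge c_3|Pu|^2,\qquad|u^*(a(x)-a(y))u|\le C_3|x-y||Pu|^2.
\]
Let $\varepsilon_2=c_3/(2lC_3)$. By Lemma \ref{l:mom} there is $\delta>0$ such that $\P(|X^i_t-x^i|\le\varepsilon_2)\ge3/4$ for all $i$ and a.e.\ $t<\delta$. Note that $\delta$ does not depend on $s$.

Apply Steps 1--3 to $(X^i,Z^i)$, and denote the resulting objects by $\tau_i$ and $H^{(i)}$. For a.e.\ $t<\delta\wedge s$, the event $\{t<\tau_i,\ |X^i_t-x^i|\le\varepsilon_2\}$ has probability at least $1/2$. Averaging \eqref{key} over it, we get for every $u=\psi_w(s-t)$ with $|w|<r$
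\[
u^*a(x^i)u\le2C\,\E\|H^{(i)}_t\|^2+C_3\varepsilon_2|Pu|^2.
\]
Summation over $i$ gives
\[
\frac{c_3}2\sup_{|w|<r}|P\psi_w(s-t)|^2\le2C\sum_{i=1}^l\E\|H^{(i)}_t\|^2\qquad\text{for a.e.\ }t\in(0,\delta\wedge s).
\]
The right side is integrable in $t$ by \eqref{sq}. The finitely many positive horizons $s=T,T-\delta,T-2\delta,\dots$ cover $[0,T]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bdd}]
We have $|u^\top A_ku|\le C|Pu||u|$ for $k\ge1$. By Lemmas \ref{l:jump} and \ref{l:diff},
\[
|R(\psi_w(t))|\le C\big(1+(1+\sqrt{\gamma(t)})\,|\psi_w(t)|\big)\qquad\text{for a.e.\ }t\text{ and all }|w|<r.
\]
We insert this in \eqref{RV} and use the Cauchy--Schwarz inequality, recalling that $K\in L^2$:
\[
|\psi_w(t)|^2\le C+C\int_0^t\big(1+\gamma(u)\big)|\psi_w(u)|^2\dd u.
\]
Gronwall's lemma gives $\sup_{|w|<r}\|\psi_w\|_\infty<\infty$. By Lemma \ref{l:det}(d), $\theta_w\in\cO$ for $|w|=r$. Since $\cO$ is open, $\theta_w\in\cO$ on a larger disc, contradicting the maximality of $r$. Hence $r=1$.
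\end{proof}

\subsection{General jumps}
Without exponential moments there may be no holomorphic family to work with. We get around this by moving the large jumps into the forcing term $f$.

\begin{proof}[Proof of Theorem \ref{t:global}]
Consider the \emph{reduced model} with the same $K$, $E$, $A_k$ and with
\[
b^\flat_k=b_k-\int_{\{|\xi|>1\}}\xi\,\nu_k(\dd\xi),\qquad\nu_k^\flat=1_{\{|\xi|\le1\}}\nu_k.
\]
Its exponent satisfies $R_k(u)=R^\flat_k(u)+\int_{\{|\xi|>1\}}(e^{u^\top\xi}-1)\nu_k(\dd\xi)$. Take $\beta=0$ and $\rho=1$ in Lemma \ref{l:ess}. By \eqref{gir}, every weak solution of the original model is, under $D_T\cdot\P$, a weak solution of the reduced model with the same input. Thus $\cG\subset\cG^\flat$, and the reduced model satisfies Condition \ref{c1}.

For $u\in\C^d$ define
\[
\mathsf e(t,u,\xi)=\exp\Big(\min\{\Re u^\top\xi,\ \bar\psi(t)^\top\xi\}+\ii\Im u^\top\xi\Big),\qquad
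Q_k(t,u)=\int_{\{|\xi|>1\}}\big(\mathsf e(t,u,\xi)-1\big)\nu_k(\dd\xi).
\]
The map $\mathsf e(t,\cdot,\xi)$ is bounded by $e^{\bar\psi(t)^\top\xi}$ and Lipschitz with constant $|\xi|e^{\bar\psi(t)^\top\xi}$. As $\bar\psi$ is tempered, $Q=(Q_1,\dots,Q_m)^\top$ is bounded, and Lipschitz in $u$ uniformly in $t$. By Lemma \ref{l:det}(b), the equation
\begin{equation}\label{mod}
\psi=h+K^\top\ast\big(f+Q(\cdot,\psi)+R^\flat(\psi)\big)
\end{equation}
has a maximal solution $\psi$ on an interval $I$. Either $I=[0,T]$ and $\psi$ is bounded, or $I=[0,T_*)$ and $\psi$ is unbounded. Set
\[
\bar f^\flat=\bar f+Q(\cdot,\bar\psi),\qquad f^\flat=f+Q(\cdot,\psi)\ \text{ on }I,\qquad f^\flat=f+Q(\cdot,\bar\psi)\ \text{ on }[0,T]\setminus I.
\]
These functions are bounded, and $\bar\psi$ solves the reduced Riccati--Volterra equation with data $(\bar f^\flat,\bar h)$. For $x\in E$ the measure $\eta(x,\cdot)$ is nonnegative, whence
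\[
x^\top\Re\big(Q(t,u)-Q(t,\bar\psi(t))\big)=\int_{\{|\xi|>1\}}\big(\Re\mathsf e(t,u,\xi)-e^{\bar\psi(t)^\top\xi}\big)\big(\eta(x,\cdot)-\nu_0\big)(\dd\xi)\le2\int_{\{|\xi|>1\}}e^{\bar\psi(t)^\top\xi}|\nu_0|(\dd\xi).
\]
The last integral is bounded in $t$, so $(f^\flat,h)$ is dominated by $(\bar f^\flat,\bar h)$.

By Proposition \ref{p:bdd}, the reduced equation with data $(f^\flat,h)$ has a bounded solution on $[0,T]$. By \eqref{mod} and uniqueness, it coincides with $\psi$ on $I$. So $\psi$ is bounded and $I=[0,T]$. We now apply Corollary \ref{c:dom}(ii) in the reduced model, to every $\xi$ in the support of the \emph{original} measure $\nu_*$. This is possible because $\overline\cG\subset\overline{\cG^\flat}$, and it gives \eqref{comp}. Consequently $\psi$ is tempered and $\mathsf e(t,\psi(t),\xi)=e^{\psi(t)^\top\xi}$ on $\supp\nu_*$. Thus \eqref{mod} is \eqref{RV}, and the proof is complete.
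\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Continuous equations}
The comments after Condition \ref{c1} give the following statement.

\begin{corollary}\label{c:cont}
Suppose that there are no jumps and that \eqref{SVE} has a weak solution for $m+1$ affinely independent constant inputs. Then \eqref{RV} has a solution on $[0,T]$, and \eqref{FL} holds for every weak solution, whenever \eqref{RV} has a solution for $\Re\theta$. This is always the case for imaginary $\theta$.
\end{corollary}

Here $K$ is any square--integrable matrix kernel and $E$ need not be convex. The corollary applies to all the affine convolution equations on closed convex sets with nonempty interior whose solutions are constructed in \cite{AAS}. These include the Volterra--Wishart processes of \cite{GO}, with no sign condition on $\Re\theta$.

\subsection{The Volterra square--root process with jumps}
Let $m=d=1$, $E=\R_+$, and let the jumps be positive. In the setting of \cite[Section 5]{BLP}, the existence result \cite[Theorem 2.13]{AJ} shows that $x+K\ast\vartheta\in\cG$ for $x\ge0$ and bounded $\vartheta\ge0$. The input $g\equiv1$ gives Condition \ref{c1}(i). For $\vartheta=n\xi\delta^{-1}1_{[0,\delta]}$ we have $K\ast\vartheta\to nK\xi$ in $L^1$ as $\delta\downarrow0$, which gives Condition \ref{c1}(ii) with $g=0$.

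We thus recover Theorems 10 and 11 of \cite{BLP}, without the additional assumptions on the resolvent and on the shifted kernels made in the latter. The restriction $\Re f\le0$ also disappears: formula \eqref{FL} holds for every $f$ for which the real equation is solvable.

\subsection{Markov processes on convex sets}
\begin{corollary}\label{c:markov}
Let $m=d$, let $K$ be the identity matrix, and let $E$ be closed and convex with nonempty interior. Suppose that a weak solution exists for every constant input $x\in E$. Then it is unique in law and Condition \ref{c1} holds. In particular, if $u\in\C^d$ and $\bar\psi'=R(\bar\psi)$, $\bar\psi(0)=\Re u$, has a tempered solution on $[0,T]$, then so does $\psi'=R(\psi)$, $\psi(0)=u$, and
\[
\E\big[e^{u^\top(x+Z_T)}\big]=e^{\phi(T)+\psi(T)^\top x}.
\]
\end{corollary}
\begin{proof}
Uniqueness is Theorem \ref{t:uniq}, and Condition \ref{c1}(i) holds because $E$ lies in no hyperplane. Let $y$ be an interior point of $E$ and let $e_k$ be the coordinate vectors. From $\eta(y\pm\varepsilon e_k,\cdot)\ge0$ we get $\varepsilon|\nu_k|\le\eta(y,\cdot)$ for $k\ge1$. Hence $\nu_*\le C\eta(y,\cdot)$, locally uniformly in $y$.

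Suppose that $x+\xi\notin E$ for an interior point $x$ and some $\xi\in\supp\nu_*$. The c\`adl\`ag process $x+Z$ stays near $x$ for a positive time. By the previous bound it jumps out of $E$ with positive probability, which is impossible. Taking closures, $E+\supp\nu_*\subset E$, and Condition \ref{c1}(ii) follows. It remains to apply Theorem \ref{t:global} with $f=0$ and $h\equiv u$.
\end{proof}

So the characteristic function of such a process never vanishes. For square--integrable jumps, this removes the well--posedness and exponential moment assumptions of \cite{SV}, and the restriction on the state space in the theorem on complex moments of \cite{KM}.

\subsection{Both parts of Condition \ref{c1} are needed}\label{sec:counter}
Let $m=d=1$, $K=1$, $E=\{0,1\}$, $b(x)=-x$, $a=0$ and $\eta(x,\cdot)=x\delta_{-1}$. Condition \ref{c1}(i) is void. For $g\equiv1$, the solution stays at $1$ until a standard exponential time and is $0$ afterwards. Therefore
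\[
\E\Big[\exp\Big(\ii\lambda\int_0^TX_t\,\dd t\Big)\Big]=\frac{1-\ii\lambda e^{(\ii\lambda-1)T}}{1-\ii\lambda}.
\]
This vanishes if $Te^T=3\pi/2$ and $\lambda=e^T$. By Theorem \ref{t:mart}, equation \eqref{RV} with data $(\ii\lambda,0)$ has no solution on $[0,T]$. So part (ii) cannot be dropped.

Next let $m=d=2$, let $K$ be the identity, and let $E=\{0\}$. Take $A_2=\operatorname{diag}(-2,2)$ and all other coefficients equal to zero. Then $X=Z=0$ is a weak solution and Condition \ref{c1}(ii) is void. For $f=(\ii,0)^\top$ and $h=0$, equation \eqref{RV} reads $\psi_1(t)=\ii t$ and $\psi_2'=t^2+\psi_2^2$, which explodes in finite time. So part (i) cannot be dropped either.

\appendix
\section{A martingale has no atoms where it diffuses}\label{ap:A}
The point of the next lemma is that the exceptional set of times does not depend on the functional.

\begin{lemma}\label{l:atom}
Let $\cH$ be a separable complex Hilbert space, and let $Y$ be an $\cH$--valued martingale on $[0,s]$ satisfying \eqref{rep} and \eqref{sq}. Then, for a.e.\ $t\in(0,s)$, every continuous linear functional $\ell$ on $\cH$ satisfies
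\[
\P\big(\ell(Y_t)=0,\ \ell(H_t)\neq0\big)=0,
\]
where $\ell(H_t)=(\ell(H^1_t),\dots,\ell(H^d_t))^\top$.
\end{lemma}
\begin{proof}
For $n\ge1$ set
\[
e_n(u)=\E\int_{\{|\xi|\le1/n\}}\|U_u(\xi)\|^2\eta(X_u,\dd\xi),\qquad\tilde e_n(u)=\E\int_{\{|\xi|>1/n\}}\|U_u(\xi)\|\,\eta(X_u,\dd\xi).
\]
These functions are integrable by \eqref{sq}, Lemma \ref{l:mom} and the Cauchy--Schwarz inequality, and $e_n\downarrow0$ a.e. Almost every $t$ has the following properties: it is a Lebesgue point of all $e_n$ and $\tilde e_n$, it satisfies $e_n(t)\to0$, and
\[
\lim_{\delta\downarrow0}\frac1\delta\int_{t-\delta}^t\E\|H_u-H_t\|^2\dd u=0.
\]
The last property is Lebesgue's differentiation theorem for the $L^2(\Omega;\cH^d)$--valued map $u\mapsto H_u$. Fix such a $t$.

Split the jump integral in \eqref{rep} over $(t-\delta,t]$ at $|\xi|=1/n$. Its $L^1(\P)$ norm is at most
\[
\Big(\int_{t-\delta}^te_n(u)\dd u\Big)^{1/2}+2\int_{t-\delta}^t\tilde e_n(u)\dd u.
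\]
Dividing by $\sqrt\delta$ and letting $\delta\downarrow0$ and then $n\to\infty$, we see that this norm is $o(\sqrt\delta)$. Since $H_t$ is $\cF_{t-}$--measurable, $\widehat H_\delta=\E[H_t|\cF_{t-\delta}]$ converges to $H_t$ in $L^2(\P)$. By It\^o's isometry,
\[
Y_t=Y_{t-\delta}+\sum_{k=1}^d\widehat H^k_\delta\,(W^k_t-W^k_{t-\delta})+N_\delta,\qquad\E\|N_\delta\|=o(\sqrt\delta).
\]

Let $L$ be the real or the imaginary part of $\ell$, and let $\alpha,\varepsilon>0$. Given $\cF_{t-\delta}$, the variable $L(Y_t-N_\delta)$ is Gaussian with variance $\delta|L(\widehat H_\delta)|^2$. On $\{|L(\widehat H_\delta)|>\alpha\}$, it therefore lies in $[-\varepsilon\sqrt\delta,\varepsilon\sqrt\delta]$ with conditional probability at most $\varepsilon/\alpha$. Hence
\[
\P\big(L(Y_t)=0,\ |L(H_t)|>2\alpha\big)\le\P\big(|L(\widehat H_\delta-H_t)|>\alpha\big)+\P\big(|L(N_\delta)|>\varepsilon\sqrt\delta\big)+\frac\varepsilon\alpha.
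\]
We conclude by letting $\delta$, $\varepsilon$ and $\alpha$ tend to $0$, in this order.
\end{proof}

\section{On deterministic Volterra equations}\label{ap:B}
The following facts are standard. We record them in the form used above.

\begin{lemma}\label{l:det}
Let $h$ be bounded and Borel, and let $G\colon[0,T]\times\C^d\to\C^m$ be Borel with $G(\cdot,0)$ bounded. Consider the equation $\psi=h+K^\top\ast G(\cdot,\psi)$.
\begin{enumerate}
\item[\rm(a)] If $G(t,\cdot)$ is $L$--Lipschitz for all $t$, there is a unique bounded solution. It satisfies $\|\psi\|_\infty\le C(\|h\|_\infty+\|G(\cdot,0)\|_\infty)$, where $C$ depends only on $K,T,L$. The same holds over the reals.
\item[\rm(b)] If $G(t,\cdot)$ is Lipschitz on balls, uniformly in $t$, then bounded solutions are unique on every interval $[0,t]$. Either there is a bounded solution on $[0,T]$, or there is a locally bounded but unbounded solution on some $[0,T_*)$ with $T_*\le T$.
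\item[\rm(c)] Equation \eqref{RV} has at most one tempered solution.
\item[\rm(d)] Suppose that $\nu_*$ has bounded support. The set $\cO$ of data for which \eqref{RV} has a solution is open for the supremum norm, and $\theta\mapsto\psi$ is holomorphic on $\cO$. If $\theta_n\in\cO$ converge to $\theta$ and their solutions are uniformly bounded, then $\theta\in\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $L$, choose $\lambda$ with $L\int_0^Te^{-\lambda t}|K(t)|\dd t\le1/2$, and use the norm $\sup_te^{-\lambda t}|\psi(t)|$. The contraction principle gives (a). The same norm shows that, for a bounded function $u\ge0$ and a constant $y\ge0$,
\begin{equation}\label{gron}
u\le y+L|K|\ast u\quad\Longrightarrow\quad\|u\|_\infty\le2e^{\lambda T}y.
\end{equation}
This gives the uniqueness in (b). For existence, apply (a) to $G(t,h(t)+\pi_n(u-h(t)))$, where $\pi_n$ is the projection onto the ball of radius $n$. The resulting $\psi$ solves the original equation until the continuous function $|\psi-h|$ reaches $n$. These solutions are consistent, and we let $n\to\infty$.

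For (c), let $\psi^1,\psi^2$ be tempered solutions. The gradient $b_k+A_ku+\int\xi(e^{u^\top\xi}-1)\nu_k(\dd\xi)$ of $R_k$ is bounded on the segments joining $\psi^1(t)$ to $\psi^2(t)$, uniformly in $t$. This follows from $|e^z-1|\le|z|(1+e^{\Re z})$ and the convexity of the exponential. So \eqref{gron} applies to $|\psi^1-\psi^2|$ with $y=0$.

In (d), the map $(\theta,\psi)\mapsto\psi-h-K^\top\ast(f+R(\psi))$ is holomorphic between Banach spaces of bounded Borel functions. Its partial derivative in $\psi$ is invertible by (a), so the implicit function theorem gives the first assertion. In the second, \eqref{gron} shows that the solutions form a Cauchy sequence, and the limit solves \eqref{RV}.
\end{proof}

\end{document}
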